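# Exact anisotropic Rydberg crystals in 2D lattices and their dynamical preparation by a detuning front

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study laser-excited atoms on a square lattice with the p-state van der Waals interaction $\sin^4\theta/r^6$, without truncating the interaction or making a mean-field approximation. We determine the classical ground state of the infinite lattice throughout the crystalline range of detunings. It consists of straight stripes whose density follows a complete devil's staircase. We then prove that a monotone detuning front and identical homogeneous pulses grow any of the commensurate crystals from the atomic ground state. For $N$ atoms in an array of length $L$, the many-body fidelity reaches $1-\varepsilon$ in a time $O(L(N/\varepsilon)^\delta)$, for any $\delta>0$.

## 1 Introduction

Atoms in Rydberg states interact over many sites of an optical lattice. Under laser excitation they realize a spin model in which the detuning competes with the van der Waals (vdW) repulsion, and the excitations can crystallize. Preparation of such crystals by chirped pulses was proposed in [1,2] and has been demonstrated for isotropic interactions [3–5].

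For stretched p-states the dominant vdW channel is proportional to $\sin^4\theta$, where $\theta$ is measured from the magnetic field [6,7]. Vermersch, Punk, Glaetzle, Gross and Zoller [8] simulated crystal formation in this setting with a time-dependent product ansatz for 777 atoms. Their patterns were pinned by the boundary and contained defects, and the ansatz could be tested only on small systems. This leaves two questions: which crystals does the infinite system form, and how can large samples be prepared with a guaranteed fidelity?

In one dimension the first question is settled for convex repulsion [9,10]. In two dimensions there are exact results for a "greedy" potential in certain density ranges [11], for sums of two axial interactions [12], and for models with a competing ferromagnetic coupling [13]. Repulsive power laws have been explored numerically [14], but we know of no solution at all densities.

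Regarding the second question, homogeneous sweeps cross a phase transition and leave defects. A light shift that already carries the target pattern avoids the transition [15]. Moving fronts need no such pattern. They have been analysed for Ising chains [16], and numerically for dissipative Rydberg chains [17] and 2D critical states [18]. The many-body adiabatic theorems of [19,20] presuppose a uniform gap and interactions decaying faster than any power.

Here we answer both questions for the $\sin^4\theta$ channel and show that the answers tolerate weak residual channels. The main step is an exact decomposition of the 2D interaction into one-dimensional pieces with positive weights. We also extend the product ansatz to an expansion whose error is controlled at any system size.

## 2 Model and method

### 2.1 The anisotropic spin model and the main results

Atoms occupy the sites $i=(x,z)$ of a square lattice, with the magnetic field along $z$. We set $\hbar$, the lattice constant and the leading vdW coefficient to one. With $n_i$ the projector on the Rydberg state, the frozen-gas Hamiltonian is

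$$
H=\frac{\Omega}{2}\sum_i\sigma^x_i-\sum_i\Delta_i n_i+\sum_{i<k}V(\mathbf r_i-\mathbf r_k)\,n_in_k,\qquad
V=\frac{\sin^4\theta+\eta_2\sin^2\theta+\eta_0}{r^6}. \tag{1}
$$

We write $\eta=|\eta_0|+|\eta_2|$. For $\eta=0$ the potential is $V_0(x,z)=x^4/(x^2+z^2)^5$, which is nowhere attractive. Rubidium $nP_{3/2}$ states approach this form near the Förster resonance with $nS+(n+1)S$ [6,7].

Consider first the classical limit $\Omega=0$ with $\Delta_i=\Delta$. A *ground state* is a translation-invariant distribution of configurations that minimizes the energy per site,

$$
e=\tfrac12\sum_{\mathbf r\ne0}V(\mathbf r)\langle n_0n_{\mathbf r}\rangle-\Delta\langle n_0\rangle .
$$

Every periodic pattern competes, after averaging over its translates. The *stripe crystal* of density $\rho\in(0,1)$ is

$$
n_{(x,z)}=\lfloor\rho x+\varphi\rfloor-\lfloor\rho(x-1)+\varphi\rfloor . \tag{2}
$$

Put $W(x)=\sum_zV(x,z)$ for $x\ge1$, and $w_\ell=W(\ell-1)-2W(\ell)+W(\ell+1)$ for $\ell\ge2$. Define

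$$
\Delta_-(\rho)=\zeta(6)\eta_0+\sum_{\ell\ge2}\ell w_\ell(\lceil\rho\ell\rceil-1),\qquad
\Delta_+(\rho)=\zeta(6)\eta_0+\sum_{\ell\ge2}\ell w_\ell\lfloor\rho\ell\rfloor . \tag{3}
$$

**Theorem 1 (crystals).**

(a) Let $\eta=0$ and $\Delta_{\max}=2\sum_{x\ge1}W(x)$. The intervals $[\Delta_-(\rho),\Delta_+(\rho)]$ partition $(0,\Delta_{\max})$. On each interval the unique ground state is the crystal (2), with $\varphi$ uniform in $[0,1)$. The intervals with rational $\rho$ have positive lengths, which add up to $\Delta_{\max}$.

(b) There is an absolute constant $c>0$ with the following property. If $R$ is a positive integer, $1/R<\rho<1-1/R$ and $\eta\le cR^{-10}$, then the same crystal is the unique ground state on $[\Delta_-(\rho),\Delta_+(\rho)]$.

For the dynamics we take an open array $\Lambda=\{1,\dots,L\}\times\{1,\dots,L'\}$ with $N=LL'$ atoms. Fix a smooth function $\chi$ on $[0,1]$ that equals $0$ near $0$ and $\pi$ near $1$. A *pulse* of duration $t_p=\omega^{-2}$ is the homogeneous chirp

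$$
\Omega=\omega\sin\chi(\tau),\qquad \Delta_i\to\Delta_i-\omega\cos\chi(\tau),\qquad \tau=t/t_p . \tag{4}
$$

**Theorem 2 (preparation).** Fix $\rho=p/q$ in lowest terms, and $\Delta$ in the interior of its interval for $\eta=0$. Equation (12) below defines a uniformly bounded detuning front at position $X$, of the form

$$
\Delta_{(x,z)}(X)=F_z(x-X)+O(x^{-4}). \tag{5}
$$

Each $F_z$ is nonincreasing. It tends to $\Delta$ far behind the front in rows far from the edges.

Start with all atoms in their ground state. Place the front successively at $X_k=(k+\frac12)/p$, for $k=0,\dots,pL-1$, and apply the same pulse at each position. For every $\delta>0$ there is a constant $C$, independent of $L$, $L'$ and $\varepsilon\in(0,1)$, such that if

$$
t_p\ge C(N/\varepsilon)^\delta\quad\text{and}\quad\eta\le1/t_p ,
$$

then the exact final state has fidelity at least $1-\varepsilon$ with the crystal (2) for $\varphi=-1/(2q)$. The total time is $pLt_p$.

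The front moves in equal steps and has no spatial modulation at the crystal period. The correction $O(x^{-4})$ at the left edge selects one of the $q$ translates.

### 2.2 A time-dependent ansatz with a controlled error

We add correlations to the product ansatz in coupled-cluster form. This form was used for rigorous ground-state expansions in [21,22], and the order-by-order adiabatic strategy follows the idea of [19].

**Lemma 1.** Let $H_0$ be a diagonal Hamiltonian on $N$ sites, with one-site terms bounded by $J$ and pair terms bounded by $J/r^6$. Suppose its ground configurations are arbitrary on a possibly empty set $A$ and fixed outside $A$. Suppose all other configurations lie higher by at least $\kappa>0$. Allow an additional diagonal pair interaction bounded by $\omega^2/r^6$.

For each integer $K\ge1$ there is $C=C(K,J,\kappa)$ such that the following holds when $CN\omega^K\le1$. The pulse (4) takes the ground configuration with $A$ empty to the one with $A$ full, up to a phase and an error of norm at most $CN\omega^K$.

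*Proof. Step 1: the frame.* Call the atoms outside $A$ spectators. After subtracting the ground energy, $H_0$ can be written so that each term contains a projector on a flipped spectator.

The pulse adds $\omega(\frac12\sin\chi\,\sigma^x_i+\cos\chi\,n_i)$ at each site, an operator with gap $\omega$. On $A$ we pass to its instantaneous eigenbasis. Let $|0\rangle$ have no flipped spectators and all of $A$ in the lower eigenstate. At $\tau=0$ it is the initial state, and at $\tau=1$ it is the target. Let $a_i^\dagger$ be the raising operators relative to $|0\rangle$, and put $a_Y^\dagger=\prod_{i\in Y}a_i^\dagger$ and $|Y\rangle=a_Y^\dagger|0\rangle$. Up to a scalar, the Schrödinger equation becomes

$$
i\omega^2\partial_\tau\psi=\tilde H\psi,\qquad \tilde H=H_0+\omega\Gamma+\omega G+\omega^2Q .
$$

Here $\Gamma=\sum_{i\in A}a_i^\dagger a_i$, the term $\omega G$ is the pulse on the spectators, and $Q$ contains the frame rotation and the additional interaction. Each of these four operators is a sum of terms $h_I$ on one or two sites. The sums $\sum_{I\ni i}\|\partial_\tau^lh_I\|$ are uniformly bounded for each $l$.

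*Step 2: the ansatz and its error.* Take

$$
\psi=e^{\gamma}e^{T}|0\rangle,\qquad T=\sum_{Y\neq\emptyset}\alpha_Y(\tau)\,a_Y^\dagger .
$$

Keeping only $|Y|=1$ gives a product state. Choose $\gamma(0)=0$ and $i\omega^2\dot\gamma=\langle0|e^{-T}\tilde He^T|0\rangle$. Define the residuals

$$
r_Y=\langle Y|e^{-T}\tilde He^{T}|0\rangle-i\omega^2\dot\alpha_Y .
$$

Raising operators commute, so $\psi$ evolves exactly under $\tilde H-\sum_Yr_Ya_Y^\dagger$. By the Dyson series, its final distance from the true solution with the same initial value is at most

$$
\exp\Big(\omega^{-2}\sup_\tau\sum_Y|r_Y|\Big)-1 . \tag{6}
$$

*Step 3: two estimates.* Put $\|\alpha\|_\beta=\max_i\sum_{Y\ni i}\beta^{|Y|}|\alpha_Y|$. Call $\alpha$ *regular* if $\|\partial_\tau^l\alpha\|_\beta$ is bounded for each $l\ge0$ and $\beta\ge1$, and its sets $Y$ contain a bounded number of spectators. All bounds must be uniform in $\tau$ and over the systems allowed by the lemma.

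(i) *If $O$ is one of the four operators and $T_1,\dots,T_v$ have regular amplitudes, then the non-vacuum components of $[\cdots[O,T_1],\dots,T_v]|0\rangle$ are regular.*

A nested commutator of $h_I$ with $a^\dagger_{Y_1},\dots,a^\dagger_{Y_v}$ vanishes unless every $Y_u$ meets $I$. It also vanishes for $v\ge5$, because some site of $I$ then lies in three of the sets and $(a_i^\dagger)^2=0$. Applied to $|0\rangle$, it produces subsets of $I\cup Y_1\cup\dots\cup Y_v$, with total absolute amplitude at most $2^{v+2}\|h_I\|$.

A prescribed site $i$ lies in $I$ or in some $Y_u$. In the first case, sum over the $Y$'s meeting $I$ and then over $I\ni i$. In the second case, the sum over $I$ meeting $Y_u$ costs a factor proportional to $|Y_u|\le2^{|Y_u|}$. The resulting $\beta$-norm is therefore bounded by a constant times the product of the $2\beta$-norms. Derivatives follow by the product rule.

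(ii) *Regularity is preserved by $\Gamma^{-1}$ on components with $\emptyset\ne Y\subset A$, and by $H_0^{-1}$ on components with $Y\not\subset A$.*

The first claim is immediate. For the second, note that $H_0$ preserves the set $Y\setminus A$. In that sector

$$
H_0=E+\sum_{i\in A}v_i\nu_i,\qquad E\ge\kappa,\qquad 0\le v_i\le\sum_{j\in Y\setminus A}J\,r_{ij}^{-6},
$$

where each $\nu_i$ is $n_i$ or $1-n_i$. Hence

$$
H_0^{-1}=\int_0^\infty dy\;e^{-yE}\prod_{i\in A}\big[1-(1-e^{-yv_i})\nu_i\big].
$$

Expand the product over subsets $Z\subset A$. The operator $\partial_\tau^l\prod_{i\in Z}\nu_i$ changes a basis state only on $Z$, with total absolute amplitude at most $C_l4^{|Z|}$. Since $1-e^{-y}\le\sqrt y$, the sum over $Z$ with weights $\beta^{|Z|}$ is at most

$$
C_l\int_0^\infty dy\,\exp\Big(-\kappa y+4\beta\sqrt y\sum_i\sqrt{v_i}\Big).
$$

This is bounded, because $|Y\setminus A|$ is bounded and $\sum r^{-3}$ converges in two dimensions. That covers a prescribed site $i\in Y$. Prescribing $i\in Z$ gives an extra factor $4\beta yv_i$, and $\sum_Y\beta^{|Y|}|\alpha_Y|v_i\le J\|\alpha\|_\beta\sum_jr_{ij}^{-6}$. This proves (ii).

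*Step 4: the recursion.* Set $\alpha=\sum_{k=1}^{K+1}\omega^k\alpha^{(k)}$. Split each coefficient into $\alpha'^{(k)}$, supported on $Y\subset A$, and the rest $\alpha''^{(k)}$.

For $Y\not\subset A$, the order $\omega^k$ of the residual is $H_0\alpha''^{(k)}$ plus terms involving only lower coefficients. For $Y\subset A$, the operator $H_0$ contributes nothing, since its range always has a flipped spectator. The residual there starts at order $\omega^2$. Its order $\omega^{k+1}$ is $\Gamma\alpha'^{(k)}$ plus terms involving $\alpha''^{(k)}$ and lower coefficients.

We can thus cancel these orders by solving first for $\alpha''^{(k)}$ and then for $\alpha'^{(k)}$. By (i) and (ii), all coefficients are regular. The remaining residual is a polynomial in $\omega$ with regular coefficients and no term below $\omega^{K+2}$. Therefore $\sum_Y|r_Y|\le CN\omega^{K+2}$.

Near $\tau=0$ and $\tau=1$ all four operators are diagonal and constant, so the recursion gives $T=0$ there. By (6), the true final state is within $CN\omega^K$ of $e^\gamma|0\rangle$. As the true state is normalized, $|e^\gamma|$ is equally close to one. ∎

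## 3 The p-state interaction as a sum over strings

For $x\ge1$ we have $V_0(x,z)=x^{-6}g(z/x)$ with $g(s)=(1+s^2)^{-5}$. In this section $\eta=0$.

A *string* $S$ consists of $\ell=r+1\ge2$ sites, one in each of $\ell$ consecutive columns, whose $r$ vertical steps all lie in $\{m,m+1\}$ for some integer $m$. Its *rise* $h$ is the sum of the steps. Writing $h=mr+j$ with $0\le j<r$, there are $\binom rj$ shapes with given $r$ and $h$.

**Lemma 2.** There are weights $c_S=c(r,h)/\binom rj$ such that, for $i\ne k$,

$$
\sum_{S\ni i,k}c_S=V_0(\mathbf r_i-\mathbf r_k),\qquad \sum_hc(r,h)=w_\ell,\qquad c(r,h)\ge\frac{4\,g(h/r)}{\ell^{8}} . \tag{7}
$$

*Proof. The identities.* Choose a shape uniformly among those with a given number of steps and a given rise, and delete its last step. This defines a stochastic map $D$ on rises. Conditional on its rise, the shortened shape is again uniform. With $V_r=V_0(r,\cdot)$, set

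$$
c(r,\cdot)=V_r-2DV_{r+1}+D^2V_{r+2}. \tag{8}
$$

Since $D$ preserves sums, the second identity follows.

The steps of a uniform shape are exchangeable, so any $x$ consecutive steps have the same law as the first $x$. Fix $x\ge1$ and $z$, and put $v_r=(D^{r-x}V_r)(z)$. Then $0\le v_r\le W(r)=O(r^{-5})$. The strings through two sites at displacement $(x,z)$ have total weight

$$
\sum_{r\ge x}(r-x+1)(v_r-2v_{r+1}+v_{r+2})=v_x=V_0(x,z).
$$

For $x=0$ both sides of the first identity vanish.

*Bounds on $g$.* Put $\lambda=g'/g$. Direct differentiation gives

$$
|\lambda|\le5,\qquad(\ln g)''\ge-10,\qquad \frac{g''}{g}=\frac{110s^2-10}{(1+s^2)^2}<25.21 .
$$

These imply

$$
\frac{g(s+d)}{g(s)}\ge1+\lambda d-5d^2\ \ (\text{all }d),\qquad
\frac{g(s+d)}{g(s)}\le1+\lambda d+24d^2\ \ (|d|\le\tfrac13). \tag{9}
$$

The first bound follows by expanding $\ln g$. For the second, the Taylor remainder is at most $25.21\,d^2(e^y-1-y)/y^2$ with $y=5|d|\le5/3$, and the fraction is below $0.947$.

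*Positivity for $0<j<r$.* Here $\ell\ge3$. Put $s=h/r$ and $f=j/r$. The rises mapped to $h$ by $D$ are $m\ell+j$ and $m\ell+j+1$, with probabilities $(\ell-j)/\ell$ and $(j+1)/\ell$. Using this twice in (8) gives

$$
\ell\,c(r,h)=a(\ell-1)\,g(s)-2a(\ell)\,\mathbb E\,g(s+d_1)+a(\ell+1)\,\mathbb E\,g(s+d_2),
$$

where

$$
a(t)=t^{-5}+t^{-6},\qquad d_1=\frac{k_1-f}{\ell},\qquad d_2=\frac{k_1+k_2-2f}{\ell+1}.
$$

The variables $k_1,k_2\in\{0,1\}$ are successive draws from a Pólya urn. They equal one with probabilities $(j+1)/(\ell+1)$ and, given $k_1$, $(j+k_1+1)/(\ell+2)$. They have the same marginal law, with

$$
\mathbb E(k_1-f)=\frac{1-2f}{\ell+1},\qquad \mathbb E(k_1-f)^2=\frac{1+(r-2)f(1-f)}{r+2}\le\frac14 .
$$

Hence $\mathbb E d_1^2\le1/(4\ell^2)$ and $\mathbb E d_2^2\le(\ell+1)^{-2}$. The second difference of $a$ is at least $a''(\ell)=30\ell^{-7}+42\ell^{-8}$. With $y=a(\ell+1)/(\ell+1)^2\le\ell^{-7}$, the bounds (9) give

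$$
\frac{\ell\,c(r,h)}{g(s)}\ge\frac{30}{\ell^7}+\frac{42}{\ell^8}-10\Big(\frac1{\ell^7}-y\Big)-\frac{12\,a(\ell)}{\ell^2}-5y\ \ge\ \frac{8}{\ell^{7}} .
$$

*Positivity for $j=0$.* Now $s=m$. The slopes mapped to $h$ by $D$ are $m$ and $m\pm1/\ell$, with probabilities $1$ and $1/\ell$. For $D^2$ they are $m$, $m\pm1/(\ell+1)$ and $m\pm2/(\ell+1)$, with probabilities $1$, $2/(\ell+1)$ and $2/[\ell(\ell+1)]$. The linear terms in (9) cancel, so for $\ell\ge3$

$$
\frac{\ell\,c(r,h)}{g(m)}\ge\ell\Big[\frac1{(\ell-1)^6}-\frac2{\ell^6}+\frac1{(\ell+1)^6}\Big]-4\Big[\frac1{\ell^6}-\frac1{(\ell+1)^6}\Big]-\frac{96}{\ell^8}-\frac{20(\ell+4)}{(\ell+1)^9}.
$$

The first bracket is at least $42\ell^{-8}+252\ell^{-10}$, and the second is at most $6\ell^{-7}$. The last fraction is at most $20\ell^{-8}$. The right side is therefore at least $(18\ell^2-116\ell+252)\ell^{-9}$. This exceeds $4\ell^{-7}$, because $14\ell^2-116\ell+252$ has negative discriminant.

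For $\ell=2$, drop the last term of (8) and use $g(m\pm\frac12)\le e^{5/2}g(m)<13g(m)$. This gives $c(1,m)\ge(1-\frac{14}{32})g(m)$, which suffices. ∎

Poisson summation shows that $\sum_z(1+z^2/x^2)^{-k}$, for $k=3,4,5$, is proportional to $x$ up to an exponentially small error. Thus $w_\ell=O(\ell^{-7})$. Summing the bound in (7) over $|h|\le r$ gives $w_\ell\ge\ell^{-7}/8$.

## 4 Exact results

Let $N_S$ count the excitations on $S$, and define

$$
f_\mu(M)=\tfrac12M(M-1)-\mu M .
$$

Since $f_\mu(M+1)-f_\mu(M)=M-\mu$, the integer minimizers of $f_\mu$ are those in $[\mu,\mu+1]$. We call a string *satisfied* when its count lies in this interval. Otherwise $f_\mu(N_S)$ exceeds its minimum by at least the distance from $N_S$ to the interval.

We will write the energy as a sum of such terms that can be minimized simultaneously. This is the idea behind the finite-block decompositions of [11,23], here applied on all length scales.

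### 4.1 Anisotropic crystals at all densities

*Proof of Theorem 1(a).* The function $\Delta_+$ is strictly increasing and right-continuous, with left limits $\Delta_-$. It runs from $0$ to $\sum_\ell\ell(\ell-1)w_\ell=\Delta_{\max}$. Each $\ell$ contributes $\ell-1$ jumps of height $\ell w_\ell$, all at rational densities. This proves the statements about the intervals.

Write $\Delta=\Delta_-+\xi(\Delta_+-\Delta_-)$ with $\xi\in[0,1]$, and define the nondecreasing function

$$
\mu(y)=\begin{cases}\lfloor y\rfloor,&y\notin\mathbb Z,\\ y-1+\xi,&y\in\mathbb Z.\end{cases}
$$

The $\ell$-site strings through a given site have total weight $\ell w_\ell$, and $\Delta=\sum_\ell\ell w_\ell\,\mu(\rho\ell)$. Lemma 2 therefore gives

$$
e=\sum_{\text{shapes }S}c_S\,\big\langle f_{\mu(\rho\ell)}(N_S)\big\rangle . \tag{10}
$$

In the crystal (2), every string has $N_S\in\{\lfloor\rho\ell\rfloor,\lceil\rho\ell\rceil\}$, whatever its slope. All strings are satisfied, so the crystal is a ground state. Call its energy $e_0$. In any other ground state all strings must also be satisfied, almost surely.

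Call a vertical bond *broken* if its two sites have different occupations, and let $b$ be the probability of this event. We claim that in every translation-invariant state

$$
e-e_0\ge\frac{b}{32R^{10}}\qquad\text{whenever }\ \frac1R<\rho<1-\frac1R . \tag{11}
$$

Let $m_\ell$ be an integer nearest to $\mu(\rho\ell)$. Call $S$ *bad* if $N_S\notin\{m_\ell,m_\ell+1\}$. A bad string costs at least $c_S/2$.

Given a broken bond between $(x,z)$ and $(x,z+1)$, consider two paths. Both follow row $z$ to the left of column $x$ and row $z+1$ to its right. They pass through opposite ends of the bond. Their segments are strings of rise $0$ or $1$.

Suppose that no segment with at most $R$ sites that meets column $x$ is bad. Corresponding counts on the two paths differ by one. On the path through the empty site, every such $\ell$-site segment therefore has count exactly $m_\ell$. Comparing the segments on $[x-1,x+\ell-2]$ and $[x,x+\ell-1]$ shows that this path has equal occupations in columns $x-1$ and $x+\ell-1$, for $2\le\ell\le R$. Its segment on $[x,x+R-1]$ thus has count $0$ or $R-1$. But $1<\rho R<R-1$ implies $1\le m_R\le R-2$, a contradiction.

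Every broken bond therefore touches a bad string with at most $R$ sites and rise $0$ or $1$. By (7) such a string has weight at least $R^{-9}/8$, and it touches at most $2R$ vertical bonds. This proves (11).

Consequently all rows of a ground state are equal. Since $|N_S-\rho\ell|\le1$ for all $\ell$, the mean density is $\rho$. If $\rho\ell$ is an integer, $N_S-\rho\ell$ cannot take both signs and has zero mean, so it vanishes almost surely. Thus $|N_S-\rho\ell|<1$ on every interval of a row.

The partial sums of $n_x-\rho$ then lie in a half-open interval of length one. This means that the row has the form (2), possibly with ceilings in place of floors [24]. For rational $\rho$ these rows form a single orbit of $q$ translates. For irrational $\rho$ the row determines $\varphi$ modulo one, and invariance under $\varphi\to\varphi+\rho$ forces the uniform law. Floors and ceilings differ only for countably many $\varphi$, so the ground state is unique. ∎

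### 4.2 Residual interactions

*Proof of Theorem 1(b).* Let $w_\ell$ belong to $V$ and $w_\ell^0$ to $V_0$. The estimates after Lemma 2 give $|w_\ell/w_\ell^0-1|\le C\eta$, uniformly in $\ell$. Multiply each string weight by $w_\ell/w^0_\ell$, which is at least $\frac12$ for small $\eta$.

The new weights define a potential $V'$ with the same column sums $W(x)$ as $V$. Section 4.1 applies to $V'$, with $64$ replacing $32$ in (11). The difference $U=V-V'$ satisfies

$$
|U|\le\frac{C\eta}{r^6},\qquad\sum_zU(x,z)=0\ \ (x\ne0),\qquad\sum_{z\ne0}U(0,z)=2\zeta(6)\eta_0 .
$$

Moreover $|\langle n_0n_{(x,z)}\rangle-\langle n_0n_{(x,0)}\rangle|\le|z|b$. So $U$ contributes $\zeta(6)\eta_0\langle n_0\rangle$ to the energy, plus an error of at most $C\eta b$. The first term is the shift included in (3). The error vanishes on stripes and is smaller than $b/(64R^{10})$ when $b>0$ and $\eta\le cR^{-10}$. ∎

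The rubidium $25P_{3/2}$ potential of [8] has $\eta_2\approx-0.042$ and $\eta_0\approx0.0425$. These values are too large for the argument above, but an elementary estimate covers the central plateau.

Let $P_{\mathbf r}$ be the probability that $(-1)^x(2n-1)$ differs at two sites separated by $\mathbf r$. Put $b'=P_{(1,0)}$ and $\Delta_c=\frac12\sum_{\mathbf r}V(\mathbf r)$. The energy relative to period-two stripes is

$$
-\tfrac14\sum_{\mathbf r}(-1)^xV(\mathbf r)P_{\mathbf r}+\tfrac12(\Delta_c-\Delta)\langle2n_0-1\rangle .
$$

We have $P_{\mathbf r}\le|x|b'+|z|b$, $P_{(1,\pm1)}\ge b-b'$ and $|\langle2n_0-1\rangle|\le b'$. The potential is positive, with $V(1,0)>1$ and $0.0339<V(1,1)<0.034$. Its sums over even $x$ obey $\frac14\sum|z|V<0.031$ and $\frac14\sum|x|V<0.032$. The relative energy is therefore at least

$$
\big(0.434-\tfrac12|\Delta-\Delta_c|\big)\,b'+0.002\,b .
$$

Period-two stripes are thus the unique ground state of that potential for $|\Delta-\Delta_c|\le0.85$.

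### 4.3 Dynamical preparation

Let $\rho=p/q$ and $0<\xi<1$. Strings are monotone in $z$, so a nonempty intersection $S\cap\Lambda$ occupies consecutive columns $x_-<x\le x_+$, with $x_-\geq0$. Its length behind a front at $X$ is

$$
\lambda_S=\min(x_+,X)-\min(x_-,X).
$$

We define the front by

$$
\Delta_i(X)=\sum_{S\ni i}c_S\,\mu_S,\qquad
\mu_S=\begin{cases}\mu(\rho\lambda_S),&x_->0,\\ \rho\lambda_S-\dfrac1{2q},&x_-=0.\end{cases} \tag{12}
$$

It is bounded by $\sum_\ell\ell^2w_\ell$. With $N_S$ counted inside $\Lambda$, the Hamiltonian for $\Omega=\eta=0$ is $H_0=\sum_Sc_Sf_{\mu_S}(N_S)$.

To obtain the form (5), apply the first line of (12) to all strings in the strip $\mathbb Z\times\{1,\dots,L'\}$. This defines $F_z(x-X)$. It is nonincreasing, because $\lambda_S$ cannot grow when $S$ is shifted to the right. Far behind the front and far from the edges it tends to $\sum_\ell\ell w_\ell\mu(\rho\ell)=\Delta$, by dominated convergence. For $0<X<L$ it differs from (12) only through strings reaching column $1$. These contribute $O(\sum_{\ell\ge x}\ell^2w_\ell)=O(x^{-4})$.

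Put $u(y)=\rho y-1/(2q)$. Then $u(X_k)=k/q$, while $u$ is never an integer at integer arguments. Define the partially grown crystal

$$
n^{(k)}_{(x,z)}=\lfloor u(\min(x,X_k))\rfloor-\lfloor u(\min(x-1,X_k))\rfloor .
$$

It consists of the first $\lfloor k/q\rfloor+1$ stripes of the target. Thus $n^{(-1)}$ is empty and $n^{(pL-1)}$ is the full target. A new stripe appears exactly when $q$ divides $k$, in column $x_*=\lceil X_k\rceil$.

**Lemma 3.** Let $X=X_k$ with $0\le k<pL$. If $q\nmid k$, then $n^{(k)}$ is the unique ground configuration of $H_0$. If $q\mid k$, the ground configurations equal $n^{(k)}$ outside column $x_*$ and are arbitrary in that column. In both cases the gap is at least

$$
\kappa=4q^{-8}\min\{\xi,\,1-\xi,\,1/(2q)\}.
$$

*Proof.* In $n^{(k)}$, a string with $x_->0$ has $N_S\in\{\lfloor\rho\lambda_S\rfloor,\lceil\rho\lambda_S\rceil\}$. A string with $x_-=0$ has $N_S=\lfloor\mu_S\rfloor+1$. Hence all strings are satisfied.

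If $q\mid k$, then $u(X)$ is an integer, and every string meeting column $x_*$ inside $\Lambda$ has $N_S=\mu_S+1$. Such a string contains only one site of that column. It stays satisfied when any part of the column is emptied.

Conversely, suppose that all horizontal strings with at most $q$ sites are satisfied. Fix a row, and note that $X$ is not an integer.

* **Sites $x>x_*$.** The string on columns $x,x+1$ has $\mu_S=\xi-1$. This forces $n_x=0$.
* **Sites $x<x_*$.** For $x\le q$, the interval $(0,x]$ has noninteger $\mu_S=u(x)$, which fixes its count. For $x>q$, the interval $(x-q,x]$ has $\mu_S=p-1+\xi$, which fixes its count at $p$. By induction the row agrees with $n^{(k)}$ on these sites.
* **The site $x_*$, when $q\nmid k$ and $x_*\le q$.** The interval $(0,x_*]$ has noninteger $\mu_S=k/q$, which fixes $n_{x_*}$.
* **The site $x_*$, when $q\nmid k$ and $x_*>q$.** Use the intervals $(x_-,x_*]$ with $x_*-q\le x_-<x_*$, extending the one-site interval by one step to the right. In terms of fractional parts, their counts in $n^{(k)}$ are $\rho\lambda_S-\{u(X)\}+\{u(x_-)\}$. Here $\{u(X)\}\in[1/q,1-1/q]$, while $\{u(x_-)\}$ takes both values $1/(2q)$ and $1-1/(2q)$. One interval thus has count $\mu_S$ and forbids lowering $n_{x_*}$. Another has count $\mu_S+1$ and forbids raising it.

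Every configuration not listed in the lemma therefore violates a horizontal string with at most $q$ sites. By (7), this costs at least $\kappa$. ∎

*Proof of Theorem 2.* Between pulses the Hamiltonian is diagonal, so moving the front changes no occupations. At position $X_k$, apply Lemma 1 with $A$ equal to column $x_*$ if $q\mid k$, and with $A$ empty otherwise. Lemma 3 supplies a gap independent of $k$, $L$ and $L'$. The residual interaction is admissible because $\eta\le\omega^2$.

Each pulse thus maps $|n^{(k-1)}\rangle$ to $|n^{(k)}\rangle$, up to a phase and an error $CN\omega^K$. By unitarity the errors add up to at most $CpN^2t_p^{-K/2}$. Choose $K\ge4/\delta$. The total error is then at most $\varepsilon$ once $t_p\ge C'(N/\varepsilon)^\delta$, and the fidelity is at least $1-\varepsilon^2\geq1-\varepsilon$. ∎

## 5 Conclusion and outlook

The $\sin^4\theta/r^6$ lattice gas is a positive sum of one-dimensional problems, all minimized by the same stripes. This gives its classical phase diagram in the thermodynamic limit. It also gives a preparation protocol for every commensurate crystal, with a fidelity bound for the full Schrödinger dynamics. For a square sample, a time of order $N^{1/2+\delta}$ suffices at fixed fidelity.

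The results have three limitations.

* The protocol needs a shaped detuning front, whereas the sweeps of [8] are homogeneous. It is slower than imprinting the complete pattern as in [15].
* Decay and atomic motion are omitted, and the constants have not been optimized for experimental lifetimes.
* For the $25P_{3/2}$ potential we have established only the period-two ground state. The simulations of [8] used a detuning below the residual repulsion along $z$, where filled stripes are unstable, and our theorems do not describe that regime.

A natural next question is whether the bound (11) can be used to control the directional melting at finite $\Omega$ proposed in [8].
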